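\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}
\begin{document}
\begin{center}
{\Large The Energy Spectrum of the Relativistic Hamiltonian in Rindler Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}
We solve the eigenvalue problem of the non-Hermitian Rindler Hamiltonian
$(1+\alpha x/c^2)(p^2c^2+m_0^2c^4)^{1/2}$ for a particle above an impenetrable
mirror, without expanding the square root. The levels are real, positive and
simple. They equal $(\hbar\alpha/c)\,k_n\coth\pi k_n$, where $k_n$ obeys an
exact quantization condition. The phase shift in this condition is evaluated by
an explicit formula, with an error bound valid for every level, mass,
acceleration and mirror position. One further explicit term reduces the error
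to $O(k_n^{-2})$, uniformly in all the parameters. The levels grow like
$n/\ln n$, and not linearly as reported earlier. In the non-relativistic limit
they lie below the Klein-Gordon levels by the mass independent amount
$\hbar\alpha/\pi c$. We also show that $\mathcal{PT}$ symmetry alone does not
make the eigenvalues real.

\section{Introduction}
The principle of equivalence allows a uniform gravitational field to be replaced
by a uniformly accelerated frame. For an acceleration $\alpha$ along $x$ the line
element is $ds^2=(1+\alpha x/c^2)^2c^2dt^2-dx^2$, and a particle of rest mass
$m_0$ has the Hamiltonian
\begin{equation}\label{H}
H=\left(1+\frac{\alpha x}{c^2}\right)\left(p^2c^2+m_0^2c^4\right)^{1/2}.
\end{equation}
As an operator on $L^2(dx)$ this is nonlocal and non-Hermitian.

Its eigenvalue problem was studied by Mitra, De and Chakrabarty \cite{MDC}.
After truncating the square root they found equally spaced levels, whose quanta
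they called cosmic phonons. For the full operator on $x>0$ they reported negative
levels, linear in the quantum number and containing a free parameter. They
ascribed the reality of the levels to $\mathcal{PT}$ symmetry. The same
relativistic spectrum appears in \cite{DC}. We shall see in section 6 that the
trial functions behind this spectrum do not solve the eigenvalue equation.

Several neighbouring problems have been solved. The Klein-Gordon and Dirac
equations above an accelerated mirror are local, and their levels are zeros of
combinations of Macdonald functions \cite{BSB,RUYL,ES}. Without acceleration, the
phase shift of the square root operator at a wall is known \cite{KKMS,KKM}. It is
a case of the Wiener-Hopf theory of Kwa\'snicki \cite{Kw}, whose factorization we
use in section 3. For nonlocal functions of the Laplacian on bounded domains, the
eigenvalues are bracketed by the Neumann and Dirichlet ones \cite{CS,Na,KW}. On
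the whole wedge, with no mirror, the diagonalization of $H$ is contained in a
formula of Lu and Yang for hyperbolic space \cite{LY}. We know of no earlier
solution in which the square root, the redshift factor and the mirror are all
present.

To formulate the problem, put $X=(m_0c/\hbar)(x+c^2/\alpha)$. Then
\begin{equation}
H=\frac{\hbar\alpha}{c}\,X\Omega,\qquad \Omega=(1-d_X^2)^{1/2},\qquad
E=\frac{\hbar\alpha}{c}\,\eps .
\end{equation}
The horizon is at $X=0$, and we place the mirror at $X=z>0$. The region $x>0$ of
\cite{MDC,DC} corresponds to $z=m_0c^3/\hbar\alpha$. Transverse momentum only
replaces $m_0^2$ by $m_0^2+p_\perp^2/c^2$.

No condition at the end point is given in \cite{MDC,DC}. We use the standard
impenetrable wall for $\Omega$, which is the limit of an infinitely high step
\cite{KKM}. Let $\mathcal V$ consist of the functions in $H^{1/2}(\mathbb R)$
that vanish for $X<z$. A level is a number $\eps$ for which some nonzero
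$\psi\in\mathcal V$ satisfies
\begin{equation}\label{weak}
\langle\phi,\Omega\psi\rangle=\eps\int_z^\infty\bar\phi\,\psi\,\frac{dX}{X}
\qquad\mbox{for all }\phi\in\mathcal V .
\end{equation}
The form on the left is positive and closed, so it defines $X\Omega$ as a
self-adjoint operator in $L^2((z,\infty),dX/X)$. Since $1/X\to0$, the embedding
of $\mathcal V$ in this space is compact. The levels therefore form a sequence
$0<\eps_1\le\eps_2\le\dots$ tending to infinity, with a complete set of
eigenfunctions, which we take real. All the orderings $X^s\Omega X^{1-s}$ are
conjugate to $X\Omega$ and have these same levels.

The article is arranged as follows. Section 2 derives the exact quantization
condition (Result I). Section 3 evaluates its phase shift with an explicit error
bound (Result II), and section 4 obtains the next correction (Result III).
Section 5 treats three physical limits. Section 6 examines the linear spectra and
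$\mathcal{PT}$ symmetry. The auxiliary estimates are proved in the Appendix.

\section{Relativistic Equation in Rindler Space (An Exact Solution)}
We first make the problem local by the usual extension to a half plane
\cite{CaS}. Fourier transformation in $X$ shows that
$\langle\psi,\Omega\psi\rangle$ is the minimum of
$\int_{y>0}(|\nabla u|^2+u^2)\,dX\,dy$ over $u\in H^1$ with $u(X,0)=\psi(X)$. The
minimizer is $e^{-y\Omega}\psi$. Let $\mathcal W$ consist of the $u\in H^1$ whose
boundary value lies in $\mathcal V$, and put
\begin{equation}
Q[u]=\int_{y>0}(|\nabla u|^2+u^2)\,dX\,dy-\eps\int_z^\infty u(X,0)^2\frac{dX}{X}.
\end{equation}
Functions with zero boundary value are $Q$-orthogonal to the minimizers, and $Q$
is positive on them. Hence the index of $Q$, that is, the largest dimension of a
subspace on which it is negative, equals the number of levels below $\eps$. The
nullity of $Q$ equals the multiplicity of $\eps$.

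Now take polar coordinates centred at the horizon, $X=-r\cos\theta$ and
$y=r\sin\theta$. The redshift factor is absorbed in the measure $dr/r$:
\begin{equation}\label{polar}
Q[u]=\int_0^\infty\left\{\int_0^\pi\left[(ru_r)^2+u_\theta^2+r^2u^2\right]d\theta
-\eps\,u(r,\pi)^2\right\}\frac{dr}{r}.
\end{equation}
Here $u(r,0)=0$ for all $r$, and $u(r,\pi)=0$ for $r<z$. Since
$u(r,\pi)^2\le\pi\int u_\theta^2\,d\theta$, the form is positive when
$\eps\le1/\pi$. All levels thus exceed $1/\pi$, and we may write
\begin{equation}\label{T}
\eps=T(k)=f(k^2),\qquad T(k)=k\coth\pi k,\qquad k>0 .
\end{equation}
The function $f(\lambda)=T(\sqrt\lambda)$ is meromorphic in $\lambda$.

For $r<z$ the angular modes are $s_l=(2/\pi)^{1/2}\sin l\theta$, $l\ge1$. For
$r>z$ they are the eigenfunctions of $-d_\theta^2$ with $e(0)=0$ and
$e'(\pi)=\eps e(\pi)$. These are $e_0\propto\sinh k\theta$ and
$e_j\propto\sin\kappa_j\theta$, where
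\begin{equation}\label{kappa}
\kappa_j\cot\pi\kappa_j=\eps,\qquad j<\kappa_j<j+\tfrac12,\qquad j\ge1 .
\end{equation}
We set $\kappa_0=ik$ and normalize the $e_j$ in $L^2(0,\pi)$ with
$\tau_j=e_j(\pi)>0$. With $\sigma_l=-s_l'(\pi)$, direct integration gives, for
all $j\ge0$,
\begin{equation}\label{overlap}
\langle s_l,e_j\rangle=\frac{\sigma_l\tau_j}{l^2-\kappa_j^2},\qquad
\sigma_l^2=\frac{2l^2}{\pi},\qquad
\tau_j^2=\frac1{f'(-\kappa_j^2)}
=\frac{2\kappa_j^2}{\pi(\kappa_j^2+\eps^2)-\eps}.
\end{equation}
Expanding $u=\sum v_l(r)s_l$ for $r<z$ and $u=\sum u_j(r)e_j$ for $r>z$, we have
\begin{align}
Q[u]={}&\sum_{l\ge1}\int_0^z\left[(rv_l')^2+(l^2+r^2)v_l^2\right]\frac{dr}r
\nonumber\\
&+\sum_{j\ge0}\int_z^\infty\left[(ru_j')^2+(\kappa_j^2+r^2)u_j^2\right]\frac{dr}r .
\label{modes}
\end{align}
The two expansions are coupled only through their common trace
$h(\theta)=u(z,\theta)$. Conversely, two expansions of finite energy with the
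same trace define an element of $\mathcal W$. We write
$h_l=\langle s_l,h\rangle$ and $\tilde h_j=\langle e_j,h\rangle$.

Every term of eqn.(\ref{modes}) is non-negative except the one with $j=0$. For
given $h$, the non-negative terms are minimized by $v_l=h_lI_l(r)/I_l(z)$ and
$u_j=\tilde h_jK_{\kappa_j}(r)/K_{\kappa_j}(z)$. Their sum is then
\begin{equation}\label{B}
\mathcal B[h]=\sum_{l\ge1}A_lh_l^2+\sum_{j\ge1}B_j\tilde h_j^2,\qquad
A_l=\frac{zI_l'(z)}{I_l(z)},\quad
B_j=-\frac{zK_{\kappa_j}'(z)}{K_{\kappa_j}(z)} .
\end{equation}
The form of the outer angular operator extends that of the inner one. Operator
monotonicity of the square root therefore gives
\[
\sum_j(\kappa_j^2+k^2)^{1/2}\tilde h_j^2\le\sum_l(l^2+k^2)^{1/2}h_l^2 .
\]
Together with the bounds in part {\bf A1} of the Appendix, this shows that
$\mathcal B[h]$ is equivalent to $\sum lh_l^2$. So $\mathcal B$ is a closed
coercive form on $\mathcal D=\{h:\sum lh_l^2<\infty\}$, and finite sine sums are
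dense in $\mathcal D$. Consequently
\begin{equation}\label{beta}
\beta(k,z)=\min\{\mathcal B[h]:\ h\in\mathcal D,\ \tilde h_0=1\}
\end{equation}
is attained at a unique $h$, and $0<\beta<\infty$.

If we now fix $u_0$ and minimize $Q$ over everything else, there remains
\begin{equation}\label{red}
\int_z^\infty\left[(ru_0')^2+(r^2-k^2)u_0^2\right]\frac{dr}r+\beta\,u_0(z)^2 .
\end{equation}
These minimizers form a $Q$-orthogonal complement of the subspace $\{u_0=0\}$, on
which $Q$ is positive. Hence $Q$ has the same index and nullity as the form
(\ref{red}). The latter is the form of $L-k^2$, where $L=-(r\,d/dr)^2+r^2$ is the
Klein-Gordon operator of Rindler space, with the Robin condition
$zu_0'(z)=\beta u_0(z)$. Its nullity is at most one. It follows that
$T(k)=\eps_n$ if and only if $k^2$ is the $n$th eigenvalue of $L$ with the Robin
parameter $\beta(k,z)$.

The decaying solution of $Lu_0=k^2u_0$ is $K_{ik}(r)$, which is positive and
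decreasing for $r\ge k$. For $0<z<k$ define
\begin{equation}\label{Phi}
q=(k^2-z^2)^{1/2},\qquad
\Phi(k,z)=\arg\left[-zK_{ik}'(z)+iqK_{ik}(z)\right],
\end{equation}
on the continuous branch which tends to $0$ as $z\uparrow k$. As $z$ decreases,
$\Phi$ crosses a multiple of $\pi$ upwards at each zero of $K_{ik}$. By Sturm's
theorem the $n$th Robin eigenfunction has $n-1$ zeros. The condition for it is
therefore $\Phi=n\pi-\arctan(q/\beta)$.

Let $(k_n^N)^2$ and $(k_n^D)^2$ be the Neumann and Dirichlet eigenvalues of $L$
on $r>z$. They correspond to $\Phi=(n-\frac12)\pi$ and $\Phi=n\pi$, and
$k_n^D\hbar\alpha/c$ are the known Klein-Gordon levels. Robin eigenvalues increase
strictly with $\beta$. We have thus proved the following.

\medskip\noindent{\bf Result I.} {\it For every $z>0$ all the levels are simple,
and $E_n=(\hbar\alpha/c)\,k_n\coth\pi k_n$, where $k_n$ is the only solution
$k>z$ of
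\begin{equation}\label{quant}
\Phi(k,z)+\delta(k,z)=n\pi,\qquad \delta=\arctan\frac{q}{\beta(k,z)} .
\end{equation}
Moreover $z<k_n^N<k_n<k_n^D$. If $h$ is the minimizer of eqn.(\ref{beta}) at
$k=k_n$, the wave function for $X>z$ is the $L^2$-convergent series
\begin{equation}
\psi_n(X)=\sum_{j\ge0}\tau_j\tilde h_j\,\frac{K_{\kappa_j}(X)}{K_{\kappa_j}(z)} .
\end{equation}}

Physically, each state is one Klein-Gordon wave together with evanescent waves
attached to the mirror. The latter enter the spectrum only through the phase
shift $\delta$. Bracketing of the kind in \cite{Na,KW} corresponds to
$0\le\delta\le\pi/2$. We now determine where $\delta$ lies in this range.

\section{Phase Shift in Rindler Space - An Explicit Formula}
Throughout this section and the next, $0<z<k$ and
\begin{equation}
a_l=(l^2+z^2)^{1/2},\qquad b_j=(\kappa_j^2+z^2)^{1/2},\qquad N=(1+k^2)^{1/2}.
\end{equation}
Note that $a_1<b_1<a_2<b_2<\dots$. Let $\mathcal B_0$ be the form (\ref{B}) with
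$a_l,b_j$ in place of $A_l,B_j$. We shall minimize $\mathcal B_0$ exactly and then
use its minimizer to bound $\beta$ from both sides.

The functions $\cosh\pi\sqrt\lambda-\eps\lambda^{-1/2}\sinh\pi\sqrt\lambda$ and
$\lambda^{-1/2}\sinh\pi\sqrt\lambda$ are entire of order $1/2$. Their Hadamard
products give
\begin{equation}
g(\lambda)\equiv\frac{f(\lambda)-\eps}{\lambda-k^2}
=g(0)\prod_{j\ge1}\frac{1+\lambda/\kappa_j^2}{1+\lambda/j^2}.
\end{equation}
Hence we have the factorization
\begin{equation}\label{G}
G(w)G(-w)=\frac1{g(z^2-w^2)},\qquad
G(w)=g(z^2)^{-1/2}\prod_{j\ge1}\frac{1+w/a_j}{1+w/b_j}.
\end{equation}
Since $g(k^2)=\tau_0^{-2}$, it follows that $G(iq)=\tau_0e^{i\delta_0}$, where
\begin{equation}\label{d0}
\delta_0=\sum_{j\ge1}\left(\arctan\frac q{a_j}-\arctan\frac q{b_j}\right).
\end{equation}
By the interlacing, $0<\delta_0<\arctan(q/a_1)$. We put $\beta_0=q\cot\delta_0$.

The interlacing also gives $0<\arg G(w)<\pi$ for ${\rm Im}\,w>0$. The Nevanlinna
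representation of $G$ is therefore
\begin{equation}\label{nev}
G(w)=G(0)+\mu_0w+\sum_{j\ge1}\frac{\mu_jw}{w+b_j},\qquad
\mu_j\ge0,\quad\sum_{j\ge1}\frac{\mu_j}{b_j}<\infty .
\end{equation}
Consider the function
\begin{equation}
F(w)=-\frac{G(-w)}{w^2+q^2}=\frac1{G(w)\,[f(z^2-w^2)-\eps]} .
\end{equation}
Applying eqn.(\ref{nev}) term by term, we see that $F$ is the sum of its
principal parts. The first expression for $F$ gives those at $\pm iq$. The second,
with eqn.(\ref{overlap}), gives those at $b_j$. Thus
\begin{gather}
F(w)=\tau_0\tg_0\frac{w-\beta_0}{w^2+q^2}+\sum_{j\ge1}\frac{\tau_j\tg_j}{w-b_j},
\label{F}\\
\tg_0=\frac{\sin\delta_0}q,\qquad \tg_j=-\frac{\tau_j}{2b_jG(b_j)} .
\label{tg}
\end{gather}
Define $\gamma=\sum_{j\ge0}\tg_je_j$. We have $l^2-\kappa_j^2=a_l^2-b_j^2$,
$l^2+k^2=a_l^2+q^2$ and $F(a_l)=0$. By eqn.(\ref{overlap}) the sine coefficients of
$\gamma$ are then
\begin{equation}\label{gl}
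\gamma_l=\sigma_l\frac{F(a_l)-F(-a_l)}{2a_l}
=\frac{\sigma_lG(a_l)}{2a_l(l^2+k^2)} .
\end{equation}
In part {\bf A2} of the Appendix we show that the expressions in
eqns.(\ref{tg}) and (\ref{gl}) obey
\begin{equation}\label{coef}
\tg_j^2\le\frac{0.38}{(j^2+k^2)^{3/2}},\qquad
\gamma_l^2\le\frac{1.16}{(l^2+k^2)^{3/2}}\qquad(j,l\ge1).
\end{equation}
So the series for $\gamma$ converges in $L^2$, and $\gamma\in\mathcal D$. For the
bilinear form of $\mathcal B_0$, eqns.(\ref{overlap}) and (\ref{F}) give
\begin{align*}
\mathcal B_0(s_l,\gamma)-\beta_0\tg_0\langle s_l,e_0\rangle
&=\sigma_l\left[\tau_0\tg_0\frac{a_l-\beta_0}{a_l^2+q^2}
+\sum_{j\ge1}\tau_j\tg_j\frac{a_l+b_j}{a_l^2-b_j^2}\right]\\
&=\sigma_lF(a_l)=0 .
\end{align*}
By density,
\begin{equation}\label{EL}
\mathcal B_0(h,\gamma)=\beta_0\tg_0\tilde h_0\qquad\mbox{for all }h\in\mathcal D .
\end{equation}
Thus $\gamma/\tg_0$ minimizes $\mathcal B_0$ under $\tilde h_0=1$, and the minimum
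is $\beta_0$.

We next compare $\beta$ with $\beta_0$. Let a single index $\nu$ run over the
terms of both sums in eqn.(\ref{B}). Write $M_\nu$ for $A_l$ or $B_j$, $m_\nu$ for
$a_l$ or $b_j$, and $c_\nu$ for $\gamma_l$ or $\tg_j$. Put
$Y=\mathcal B_0[\gamma]=\beta_0\tg_0^2$ and
\[
\Delta=\sum_\nu(M_\nu-m_\nu)c_\nu^2,\qquad
\Sigma=\sum_\nu\frac{(M_\nu-m_\nu)^2}{M_\nu}c_\nu^2 .
\]
Then
\begin{equation}\label{two}
\frac{Y^2}{Y-\Delta+\Sigma}\le\beta\tg_0^2\le Y+\Delta .
\end{equation}
The upper bound comes from using $\gamma/\tg_0$ as a trial function in
eqn.(\ref{beta}). For the lower bound, insert the true minimizer in eqn.(\ref{EL}).
The Schwarz inequality gives
$(\beta_0\tg_0)^2\le\beta\sum m_\nu^2c_\nu^2/M_\nu$, and this sum equals
$Y-\Delta+\Sigma$.

Part {\bf A1} shows that $A_l\le a_l\le(3/2)^{1/2}A_l$, that $B_j\ge b_j$, and that
\begin{equation}\label{sums}
|M_\nu-m_\nu|\le1,\qquad \sum_l(a_l-A_l)\le z,\qquad \sum_j(B_j-b_j)\le z .
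\end{equation}
Dropping negative terms and using eqn.(\ref{coef}), we get
\begin{equation}\label{DS}
\Delta\le\frac{0.38\,z}{N^3},\qquad
\Sigma-\Delta=\sum_\nu\frac{m_\nu}{M_\nu}(m_\nu-M_\nu)c_\nu^2
\le\frac{1.43\,z}{N^3}.
\end{equation}
To pass to the phases we use the identity
\begin{equation}\label{sin}
\sin(\delta_0-\delta)=q(\beta-\beta_0)\tg_0^2\,\frac{\sin\delta}{\sin\delta_0}.
\end{equation}
If $\beta\ge\beta_0$, then $\delta\le\delta_0$, so
$\sin(\delta_0-\delta)\le q\Delta$. If $\beta<\beta_0$, the lower bound in
eqn.(\ref{two}) reads $(\beta_0-\beta)\tg_0^2\le(\Sigma-\Delta)\beta/\beta_0$, so
\[
\sin(\delta-\delta_0)\le q(\Sigma-\Delta)\frac{\cos\delta}{\cos\delta_0}
\le q(\Sigma-\Delta).
\]
In both cases $\sin|\delta-\delta_0|\le1.43\,qz/N^3$. This is below $0.28$, because
$qz/N^3\le k^2/2N^3\le3^{-3/2}$. On that range $\arcsin t\le1.02\,t$, and we obtain
the following.

\medskip\noindent{\bf Result II.} {\it For all $0<z<k$ the exact phase shift and
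the series (\ref{d0}) satisfy $|\delta-\delta_0|\le\frac32\,qz/N^3$. Hence, for
every $z>0$ and every $n\ge1$,
\begin{equation}\label{R2}
\left|\Phi(k_n,z)+\delta_0(k_n,z)-n\pi\right|
\le\frac32\,\frac{z\,(k_n^2-z^2)^{1/2}}{(1+k_n^2)^{3/2}} .
\end{equation}}

No large or small parameter has been assumed, so eqn.(\ref{R2}) applies to the
ground state as well. Its right side tends to zero for high levels, for a heavy
particle, and for a mirror close to the horizon.

\section{Phase Shift in Rindler Space - The Next Correction}
When $q$ and $z$ are large and comparable, the bound (\ref{R2}) is only of order
$1/k$. We now compute the term of this order. In this section all the $O$-terms
which involve $N$ have absolute constants.

Since $m_\nu\ge z$, eqns.(\ref{coef}) and (\ref{sums}) give $\Sigma=O(N^{-3})$. The
left side of eqn.(\ref{two}) is at least $Y+\Delta-\Sigma$. Hence
$(\beta-\beta_0)\tg_0^2=\Delta+O(N^{-3})$. By eqn.(\ref{DS}) this quantity is also
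$O(z/N^3)$.

For $j\ge\eps$ we have $\kappa_j-j=\pi^{-1}\arctan(\kappa_j/\eps)\ge1/4$. The $j$th
term of eqn.(\ref{d0}) is then
\[
\int_j^{\kappa_j}\frac{qs\,ds}{(s^2+k^2)(s^2+z^2)^{1/2}}
\ge{\rm const}\cdot\frac q{j^2}.
\]
As $\eps\le N$, summation gives $1/\sin\delta_0=O(N/q)$. By Result II the last
factor in eqn.(\ref{sin}) is therefore $1+O(z/N^2)$, and
\begin{equation}\label{dD}
\delta=\delta_0-q\Delta+O(q/N^3).
\end{equation}

Part {\bf A1} gives $M_\nu-m_\nu=\pm z^2/2m_\nu^2+O(z^2/m_\nu^3)$ for $m_\nu\ge3$,
with the plus sign for $B_j$ and the minus sign for $A_l$. At most four terms have
$m_\nu<3$, and $\sum z^2/m_\nu^3\le2$. Thus
\begin{equation}\label{DS2}
\Delta=\frac{z^2}2S+O(N^{-3}),\qquad
S=\sum_{j\ge1}\frac{\tg_j^2}{b_j^2}-\sum_{l\ge1}\frac{\gamma_l^2}{a_l^2}.
\end{equation}
The sum $S$ can be found exactly. Consider
\[
R(w)=\frac{G(-w)}{G(w)(w^2+q^2)}=-\frac{F(w)}{G(w)}
=-\frac{G(-w)^2[f(z^2-w^2)-\eps]}{(w^2+q^2)^2}.
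\]
The second expression shows that the residue at $b_j$ is $2b_j\tg_j^2$. Since $f$
has residue $-\sigma_l^2$ at $-l^2$, the third shows that the residue at $-a_l$ is
$2a_l\gamma_l^2$. Near the origin $G(-w)/G(w)=\exp[-2\ell w+O(w^3)]$, where
\begin{equation}\label{ell}
\ell=\sum_{j\ge1}\left(\frac1{a_j}-\frac1{b_j}\right).
\end{equation}
Take large circles whose radius is an integer plus $3/4$. On them
$|G(w)G(-w)|$ is comparable to $|w|$, by eqn.(\ref{G}). For ${\rm Re}\,w\ge0$,
eqns.(\ref{G}) and (\ref{nev}) give $G(0)\le|G(w)|\le{\rm const}\cdot|w|$ there. So
$R=O(1/|w|)$ on these circles, and the residues of $R(w)/w^3$ add up to zero:
\[
2S+\left(\frac{2\ell^2}{q^2}-\frac1{q^4}\right)+\frac{\cos2\delta_0}{q^4}=0 .
\]
Hence $S=(\sin^2\delta_0-q^2\ell^2)/q^4$. With eqns.(\ref{dD}) and (\ref{DS2}) this
proves the following.

\medskip\noindent{\bf Result III.} {\it There is an absolute constant $C$ such
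that, for every $z>0$ and $n\ge1$, at $k=k_n$,
\begin{equation}\label{R3}
\left|\Phi+\delta_0+\frac{z^2}{2q^3}\left(q^2\ell^2-\sin^2\delta_0\right)
-n\pi\right|\le\frac{Cq}{(1+k^2)^{3/2}}\le\frac C{1+k^2}.
\end{equation}}

The accuracy now depends only on the energy in units of $\hbar\alpha/c$. It holds
through the whole passage from slow to ultra-relativistic motion.

\section{Limiting Forms of the Energy Spectrum}
Write $k=z\cosh\chi$, so that $\chi$ is the rapidity of the wave at the mirror.
Part {\bf A3} shows that, uniformly for $k\ge1$ and $z<k$,
\begin{equation}\label{flat}
\delta_0=\varphi(\chi)+O(q/k^3),\qquad
\varphi(\chi)=\frac1\pi\int_0^\chi\frac{2t\,dt}{\sinh2t}.
\end{equation}
The function $\varphi$ is the phase shift of an inertial wall \cite{KKM}. Part
{\bf A4} shows that, when $z/\min(k,\sqrt k)$ is small,
\begin{equation}\label{Phias}
\Phi=k\ln\frac2z+\arg\Gamma(1+ik)+\frac{kz^2}{4N^2}
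+O\left(\frac{z^2}{k^2}+\frac{z^4}{N^2}\right).
\end{equation}

\medskip\noindent{\it (a) High levels.} Fix $z$ and let $n\to\infty$. Then
$\varphi=\pi/8-z^2\ln k/(2\pi k^2)+O(k^{-2})$, and $\eps_n-k_n$ is exponentially
small. Stirling's formula gives
$\arg\Gamma(1+ik)=k\ln k-k+\pi/4-1/(12k)+O(k^{-3})$. Result II becomes
\begin{equation}\label{high}
\eps_n\ln\frac{2\eps_n}{ez}+\frac{3z^2-1}{12\eps_n}
-\frac{z^2\ln\eps_n}{2\pi\eps_n^2}=\left(n-\frac38\right)\pi+O(\eps_n^{-2}).
\end{equation}
In particular $E_n\sim(\hbar\alpha/c)\,\pi n/\ln n$, and the spacing of the levels
tends to zero. The Klein-Gordon levels have $1/4$ in place of $3/8$.

\medskip\noindent{\it (b) The non-relativistic limit.} Let
$\rho=(n/z)^{2/3}\to0$. Confining $L$ to the box $z<r<ze^\rho$ gives
\[
z^2<k_n^2<(k_n^D)^2\le(n\pi/\rho)^2+z^2e^{2\rho}=z^2[1+O(\rho)] .
\]
Thus $q^2/z^2=O(\rho)$ and $\varphi=(q/\pi z)[1+O(\rho)]$. Since $1/z\le\rho$,
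Result II and eqn.(\ref{flat}) give
\[
\frac1\beta=\frac{\tan\delta}q=\frac{1+O(\rho)}{\pi z}.
\]
For $0\le t\le1/\beta$, let $\lambda(t)$ be the $n$th eigenvalue of $L$ with
$v(z)=t\,zv'(z)$, and let $v$ be its normalized eigenfunction. Then
$d\lambda/dt=-[zv'(z)]^2$. Multiplying $Lv=\lambda v$ by $rv'$ and integrating, we
find
\[
[zv'(z)]^2\left[1+(\lambda-z^2)t^2\right]=2\int_z^\infty r^2v^2\,\frac{dr}r .
\]
The right side lies between $2z^2$ and $2\lambda$. Hence
$d\lambda/dt=-2z^2[1+O(\rho)]$, and $(k_n^D)^2-k_n^2=(2z/\pi)[1+O(\rho)]$. Writing
$E_n^{KG}=k_n^D\hbar\alpha/c$, we conclude that
\begin{equation}\label{NR}
E_n=E_n^{KG}-\frac{\hbar\alpha}{\pi c}\left[1+O\left((n/z)^{2/3}\right)\right].
\end{equation}
The particle behaves as if the mirror had been lowered by $\hbar/\pi m_0c$. The
shift is of first order in $1/c$, so it is missed by an expansion of $H$ in powers
of $1/c^2$. To leading order it is independent of the mass and of $n$, and it
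therefore cancels in transition frequencies.

\medskip\noindent{\it (c) A mirror near the horizon.} Fix $n$ and let $z\to0$. By
eqn.(\ref{Phias}), $\Phi=k|\ln z|+O(k)$ when $k$ is comparable to $1/|\ln z|$. So
$k_n^N$ and $k_n^D$ are of this size, and by Result I so is $k_n$. Result II and
$\delta_0\le q$ give $\delta=O(k)$. Hence $k_n[\,|\ln z|+O(1)]=n\pi$, and
\begin{equation}\label{hor}
E_n=\frac{\hbar\alpha}c\left[\frac1\pi+\frac{\pi^3n^2}{3\ln^2z}
+O\left(|\ln z|^{-3}\right)\right].
\end{equation}
Every level descends to $\hbar\alpha/\pi c$, whereas every Klein-Gordon level
descends to zero.

\section{The Linear Spectra and $\mathcal{PT}$ Symmetry}
Consider first the whole wedge, $z=0$, where $L$ acts in $L^2((0,\infty),dr/r)$.
The positive part of eqn.(\ref{polar}) is
$\int_0^\pi(\|u_\theta\|^2+\|L^{1/2}u\|^2)\,d\theta$. For the boundary value $\psi$
it is minimized by $u=[\sinh\theta\sqrt L/\sinh\pi\sqrt L]\psi$. Evaluating the
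minimum gives
\begin{equation}
X\Omega=\sqrt L\,\coth\pi\sqrt L .
\end{equation}
This is the identity of \cite{LY} for the power $1/2$ at fixed transverse
momentum. The Kontorovich-Lebedev transform diagonalizes $L$, so the spectrum is
$[1/\pi,\infty)$ and is purely absolutely continuous. Its edge is the Hardy
constant of \cite{BD}, in agreement with eqn.(\ref{hor}).

The cosmic phonon ladder of \cite{MDC} is the spectrum $\eps_n=\sqrt2\,n$ of the
truncated operator $X(1-d_X^2/2)$ on this same wedge. The full operator has no
eigenvalue there, so the ladder is produced by the truncation.

The relativistic levels of \cite{MDC,DC} rest on trial functions $P(X)e^{-sX}$,
where $P$ is a polynomial and, in our units, $0<s<1$. The whole line kernel of
$\Omega$, which is used there, preserves the degree of $P$ and multiplies its
leading coefficient by $(1-s^2)^{1/2}\ne0$. Thus $X\Omega$ raises the degree by
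one, and no such function is an eigenfunction.

Finally, on the whole line $H$ is $\mathcal{PT}$ invariant in the sense of
\cite{MDC}. In momentum space $X=i\,d/dp$, and
\[
\hat\psi(p)=(1+p^2)^{-1/2}\exp(-i\eps\,{\rm arsinh}\,p)
\]
solves $X\Omega\psi=\eps\psi$. It is square integrable for every complex $\eps$
with $|{\rm Im}\,\eps|<1/2$. Hence the symmetry does not force real eigenvalues.
Above the mirror the levels are real because the weight $1/X$ in eqn.(\ref{weak})
defines a positive inner product, as in quasi-Hermitian quantum mechanics
\cite{SGH}.

\section{Conclusion}
In section 2 the nonlocal eigenvalue problem above a mirror was reduced, without
approximation, to one scalar equation. Its phase shift is defined by the minimum
principle (\ref{beta}), and we have not found a finite expression for it.

In sections 3 and 4 we evaluated this phase shift with error bounds that hold for
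all values of the parameters. The first bound has an explicit constant, and the
second is uniformly of order $k_n^{-2}$.

In section 5 we obtained the high levels, the non-relativistic shift
$-\hbar\alpha/\pi c$ and the approach to the horizon. Section 6 showed that the
linear spectra proposed earlier do not belong to the Hamiltonian (\ref{H}).

\section{Appendix}
\noindent{\bf A1:} Put $M_s^-=zI_s'(z)/I_s(z)$, $M_s^+=-zK_s'(z)/K_s(z)$ and
$m=(s^2+z^2)^{1/2}$. The numbers $M_s^-$ and $M_s^+$ are the minima of
$\int[(rv')^2+(s^2+r^2)v^2]\,dr/r$ with $v(z)=1$, over $r<z$ and $r>z$
respectively. If $s^2+r^2$ is replaced by $m^2$, both minima become $m$. Hence
$M_s^-\le m\le M_s^+$. The Bessel recurrences read
\[
(M_s^--s)(M_{s+1}^-+s+1)=z^2=(M_s^+-s)(M_{s-1}^++s-1).
\]
For $s\ge1$ they yield the known bounds \cite{Am,Se}
\[
M_s^-\ge[(s+1)^2+z^2]^{1/2}-1,\qquad M_s^+\le[(s-1)^2+z^2]^{1/2}+1 .
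\]
With $d(t)=1-t(t^2+z^2)^{-1/2}$ these say that $m-M_s^-\le\int_s^{s+1}d(t)\,dt$ and
$M_s^+-m\le\int_{s-1}^sd(t)\,dt$. The function $d$ decreases from $1$, and its
integral over $t>0$ is $z$. This proves eqn.(\ref{sums}). Further, with
$t^2=(l+1)^2+z^2$ we have $a_l^2\le t^2-3\le\frac32(t-1)^2\le\frac32A_l^2$.

For the next order, repeat the argument of eqn.(\ref{two}) for the radial minimum,
with the comparison minimizer $v=(r/z)^{\mp m}$. It gives
$\Delta'-\Sigma'\le M_s^\pm-m\le\Delta'$, where for $m\ge3$
\begin{align*}
\Delta'&=\int(r^2-z^2)v^2\frac{dr}r=\pm\frac{z^2}{2m(m\mp1)},\\
\Sigma'&=\int\frac{(r^2-z^2)^2}{s^2+r^2}v^2\frac{dr}r
\le\frac{z^4}{m^2}\int_0^\infty(e^{2t}-1)^2e^{-2mt}dt
\le\frac{z^4}{m^2(m-2)^3}.
\end{align*}
Here we used $s^2+r^2\ge m^2\min(1,r^2/z^2)$. Since $z\le m$, it follows that
$M_s^\pm=m\pm z^2/2m^2+O(z^2/m^3)$ with an absolute constant.

\medskip\noindent{\bf A2:} We have
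$f(\lambda)^2=\lambda+\pi^{-2}\prod_l(1+\lambda/l^2)^{-2}$. For $\lambda\ge0$ the
derivative of the last term lies in $[-1/3,0]$. Hence
$s^2\le T(s)^2\le s^2+\pi^{-2}$, and by the mean value theorem
\begin{equation}\label{gb}
\frac23\le g(s^2)\,[T(s)+T(k)]\le1 .
\end{equation}
For $w>0$, eqn.(\ref{G}) gives
\[
\ln\frac{G(w)}{|G(iw)|}=\sum_j\int_{a_j}^{b_j}
\left(\frac w{w+s}-\frac{w^2}{w^2+s^2}\right)\frac{ds}s .
\]
The integrand has the sign of $s-w$. Its integrals over $s<w$ and $s>w$ are
$-\frac12\ln2$ and $\frac12\ln2$. As the intervals $(a_j,b_j)$ are disjoint,
\begin{equation}\label{Gb}
\tfrac12\le G(w)^2g(z^2+w^2)\le2 .
\end{equation}
Since $z<k$, eqns.(\ref{gb}) and (\ref{Gb}) give
\[
G(a_l)^2\le3\left[T\left(\sqrt{l^2+2z^2}\right)+T(k)\right]
\le3(1+\sqrt2)(l^2+k^2)^{1/2}.
\]
With $\sigma_l^2\le2a_l^2/\pi$ and $3(1+\sqrt2)/2\pi<1.16$, this is the bound on
$\gamma_l$ in eqn.(\ref{coef}).

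In the same way $G(b_j)^{-2}\le2/(\kappa_j+k)$. Since
$2\eps\le\kappa_j^2+\eps^2$, eqn.(\ref{overlap}) gives
$\tau_j^2\le2b_j^2/[(\pi-\frac12)(\kappa_j^2+\eps^2)]$. With $\eps\ge k$ and
$1/(\pi-\frac12)<0.38$, this is the bound on $\tg_j$.

\medskip\noindent{\bf A3:} Differentiation in $a$, together with the limit
$a\to\infty$, verifies that
\[
\arctan\frac qa=\frac1\pi\int_0^1\ln\frac{a^2+q^2/t^2}{a^2+q^2t^2}\,
\frac{dt}{1-t^2}.
\]
Insert this in eqn.(\ref{d0}). Each difference has a positive integrand, so we may
sum under the integral. Eqn.(\ref{G}) then gives a formula of the type in
\cite{Kw},
\[
\delta_0=\frac1\pi\int_0^1\ln\frac{g(z^2+q^2t^2)}{g(z^2+q^2/t^2)}\,
\frac{dt}{1-t^2}.
\]
Write $g(s^2)=D(s)/(s+k)$, where $D(s)=[T(s)-T(k)]/(s-k)$.

The contribution of the factor $1/(s+k)$ depends only on $\chi$ and vanishes at
$\chi=0$. With $W=(1+t^2\sinh^2\chi)^{1/2}$ one has
$\partial_\chi\ln(\cosh\chi+W)=\coth\chi-1/(W\sinh\chi)$. The $\chi$-derivative of
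this contribution is therefore
\[
\frac1{\pi\sinh\chi}\,{\rm P}\!\int_0^\infty\frac{dt}{(1-t^2)W}
=\frac\chi{\pi\sinh\chi\cosh\chi},
\]
where the principal value is evaluated in the variable $t/W$. So the contribution
equals $\varphi(\chi)$.

With $s=(z^2+w^2)^{1/2}$, the contribution of $D$ is
\[
\frac q\pi\int_0^\infty\ln\frac{D(s)}{D(k)}\,\frac{dw}{k^2-s^2}.
\]
For $k\ge1$, eqn.(\ref{gb}) bounds $D$ below by an absolute constant. Put
$U(s)=T(s)-s=2s/(e^{2\pi s}-1)$. The integrand is then bounded by a constant times
\[
\frac{|U(s)-U(k)-U'(k)(s-k)|}{(s-k)^2(s+k)} .
\]
Now $U$, $U'$ and $U''$ are $O(e^{-2s})$. For $s\le k/2$ the last expression is
$O(e^{-w}/k^3)$. For $s\ge k/2$ it is $O(e^{-k}/[(1+|s-k|)(s+k)])$, whose integral
over $w$ is $O(e^{-k})$. This proves eqn.(\ref{flat}).

\medskip\noindent{\bf A4:} The power series of $I_{\pm ik}$ give
\[
kK_{ik}(z)={\rm Im}\left[(2/z)^{ik}\Gamma(1+ik)Z\right],\qquad
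Z=\sum_{l\ge0}\frac{(z^2/4)^l}{l!\,(1-ik)_l}.
\]
Fix a small $\eta>0$ and consider the connected region
$0<z<\eta\min(k,\sqrt k)$. There
\[
Z=1+\frac{z^2}{4(1-ik)}+O\left(\frac{z^4}{N^2}\right),\quad
z\partial_zZ=O\left(\frac{z^2}N\right),\quad
\frac qk=1+O\left(\frac{z^2}{k^2}\right).
\]
Hence $-zK_{ik}'+iqK_{ik}=(2/z)^{ik}\Gamma(1+ik)[Z+O(z^2/k^2)]$. This gives
eqn.(\ref{Phias}) up to a multiple of $2\pi$, which by continuity is the same
throughout the region.

To fix the multiple, take $z=\eta k/2$ and let $k\to0$. The explicit terms of
eqn.(\ref{Phias}) tend to zero. At $r=k$ the function $K_{ik}$ is positive and
decreasing. By Sturm comparison in the variable $\ln r$, it has no zero for
$r>ke^{-\pi/2k}$. Thus $0<\Phi<\pi$ for small $k$, and the multiple is zero.

\end{document}
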